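\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,xspace,amssymb,mathrsfs,theorem}

\title{Monoidal model categories with at most one non-fibrant object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\ensuremath{\mathscr{A}}}\xspace}
\newcommand{\C}{{\ensuremath{\mathscr{C}}}\xspace}
\newcommand{\D}{{\ensuremath{\mathscr{D}}}\xspace}
\newcommand{\E}{{\ensuremath{\mathscr{E}}}\xspace}
\newcommand{\F}{{\ensuremath{\mathscr{F}}}\xspace}
\newcommand{\G}{{\ensuremath{\mathscr{G}}}\xspace}
\newcommand{\I}{{\ensuremath{\mathscr{I}}}\xspace}
\newcommand{\J}{{\ensuremath{\mathscr{J}}}\xspace}
\newcommand{\K}{{\ensuremath{\mathscr{K}}}\xspace}
\newcommand{\M}{{\ensuremath{\mathscr{M}}}\xspace}
\newcommand{\PP}{{\ensuremath{\mathscr{P}}}\xspace}
\newcommand{\V}{{\ensuremath{\mathscr{V}}}\xspace}
\newcommand{\X}{{\ensuremath{\mathscr{X}}}\xspace}
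\newcommand{\Set}{\textnormal{\bf Set}\xspace}
\newcommand{\op}{\ensuremath{^{\textnormal{op}}}}
\newcommand{\pt}{\textnormal{pt}}
\newcommand{\Map}{\textnormal{Map}}
\newcommand{\Ho}{\textnormal{Ho}}
\newcommand{\Dom}{\textnormal{Dom}}
\newcommand{\colim}{\textnormal{colim}}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\two}{\ensuremath{\mathbf{2}}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\proof}{\noindent{\sc Proof:}\xspace}
\def\endproof{{\parfillskip=0pt\hfill$\Box$\vskip 10pt}}

\begin{document}

\maketitle

\begin{abstract}
The fibrant objects of a monoidal model category are rarely closed under tensor products or colimits, and so make a poor base of enrichment. We show that a change of model removes this defect, except at a single object: every presentably symmetric monoidal $\infty$-category is presented by a combinatorial symmetric monoidal model category in which all non-initial objects are fibrant. The exception cannot be avoided in general. For $(\infty,n)$-categories, dg-categories, and $\infty$-operads it can be avoided, and the unit can be made cofibrant as well. The models consist of objects with chosen fillers which commute with one another.
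\end{abstract}

A homotopy coherent structure is usually described by asking that certain fillers exist. A quasi-category, for instance, is a simplicial set in which inner horns can be filled. Objects defined in this way are the fibrant objects of a model category. Colimits and tensor products tend to create new horns without creating fillers for them, and so lead out of the class of fibrant objects.

This matters when such objects are to be the homs of an enriched category. Lack and Rosick\'y \cite{LR} developed a theory of injectivity, weak adjoints, and weak colimits relative to a class \E of morphisms in a complete and cocomplete symmetric monoidal closed category \V. The example closest to homotopy theory is their case~(e), in which \V consists of the fibrant objects of a monoidal model category and \E of the weak equivalences. They had to set it aside, because this \V need have neither limits, colimits, nor a tensor product. Later work has instead assumed that all objects are cofibrant \cite{LR2}, or has used a different class \E \cite{BLV}.

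One may ask whether the difficulty lies in the homotopy theory or only in the model. There is no difficulty for topological spaces, chain complexes, or 2-categories with the Gray tensor product, since in each of these every object is fibrant. For spectra, a monoidal model with this property is given by the $S$-modules of \cite{EKMM}.

In general, each half of the problem has been solved separately. Nikolaus \cite{Nikolaus} makes all objects fibrant by equipping them with chosen fillers (see also \cite{BH}), but the tensor product does not lift to these algebraically fibrant objects. Nikolaus and Sagave \cite{NS} give every presentably symmetric monoidal $\infty$-category a symmetric monoidal model, but it is a Bousfield localization with many non-fibrant objects. We shall solve the two halves together.

Let \C be a presentably symmetric monoidal $\infty$-category, with unit $I$. We call \C {\em integral} if every morphism into an initial object is invertible, and the non-initial objects include $I$ and are closed under $\ot$. Write $\pt X$ for $\pi_0\Map(I,X)$. We say that \C {\em creates no points} if $\pt I$ is a singleton, each function $\pt X\x\pt Y\to\pt(X\ot Y)$ is surjective, and $\pt$ sends colimit cocones to jointly surjective families.

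\begin{main}\label{thm:A}
Every presentably symmetric monoidal $\infty$-category \C is presented by a combinatorial symmetric monoidal model category \V such that:
\begin{enumerate}[$(i)$]
\item every non-initial object of \V is fibrant;
\item if \C is integral, then every object of \V is fibrant;
\item if \C creates no points, then the unit of \V is cofibrant.
\end{enumerate}
\end{main}

The exception in $(i)$ is forced on us.

\begin{main}\label{thm:B}
There is a presentably symmetric monoidal $\infty$-category which is not presented by any symmetric monoidal model category with fibrant initial object.
\end{main}

The following are integral and create no points, so that each has a symmetric monoidal model with cofibrant unit and all objects fibrant:
\begin{enumerate}[(a)]
\item $(\infty,n)$-categories, with the cartesian product;
\item $\infty$-categories enriched in any presentably symmetric monoidal $\infty$-category, with their tensor product \cite{GH}; in particular dg-categories and spectral categories;
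\item $\infty$-operads, with the Boardman--Vogt tensor product \cite{HA,BS}.
\end{enumerate}
In each case $\pt X$ is the set of equivalence classes of objects of $X$, and $X$ is initial just when it has no objects. The surjectivity conditions hold because the universal map into a colimit or tensor product factors through the full subcategory, or suboperad, on the objects which it reaches. By contrast, the usual model category of dg-categories is not a monoidal model category \cite{Toen}, and no tensor product makes that of Gray-categories into one \cite{BG}.

The hypotheses in $(ii)$ and $(iii)$ are sufficient but not necessary, as chain complexes show; we do not determine the exact conditions. Some hypothesis is to be expected in $(iii)$, in view of Lewis's theorem on spectra \cite{Lewis}. Nor do we claim that \V is cartesian when \C is.

The starting point of the proof is the construction of \cite{Nikolaus}. We require the chosen fillers to commute with one another, so that the resulting monad is commutative in the sense of Kock \cite{Kock}, and its algebras have a tensor product. The danger is that the new equations change the homotopy type, as in the Eckmann--Hilton argument. We avoid this by working in a category of coloured species \cite{Joyal}, where two commuting fillers use disjoint non-empty sets of labels. The idea of making symmetries act freely in this way comes from \cite{EKMM} and from the positive model structures of \cite{MMSS}. The main step is a normal form for the free algebras, reminiscent of that for partially commutative monoids \cite{CF}, from which we deduce that they have the right homotopy type.

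Section~\ref{sect:X} constructs the category of species, and Section~\ref{sect:inj} shows that only fillers with labels are needed. The algebras are introduced in Section~\ref{sect:alg}. Theorem~\ref{thm:A} is proved in Section~\ref{sect:model}, and Theorem~\ref{thm:B} in Section~\ref{sect:initial}. In Section~\ref{sect:weak} we return to case~(e) of \cite{LR}. The analysis of the free algebras is postponed to Section~\ref{sect:free}.

\section{The category \X of species}\label{sect:X}

All our monoidal model categories are symmetric and closed, and all monoidal functors are strong. Such a model category {\em presents} the symmetric monoidal $\infty$-category obtained by inverting the weak equivalences in its full subcategory consisting of the cofibrant objects and the unit. We write $f\Box g$ for the pushout-product, and $\PP(\A)$ for the $\infty$-category of presheaves of spaces on \A. A functor $\A\to\C$ is {\em dense} if the induced $\C\to\PP(\A)$ is fully faithful. For a functor inverting a class of morphisms, density is unaffected by localizing \A at that class.

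We treat two cases in parallel. In {\em Case~1}, \C is arbitrary. In {\em Case~2}, \C creates no points; this is the version to be used for Theorem~\ref{thm:A}$(iii)$.

By \cite[Theorem~1.1]{NS}, \C is presented by a combinatorial monoidal model category \M, and by \cite{Muro} we may take its unit $I$ to be cofibrant; see also \cite{Arakawa}. Let $R$ be the fibrant replacement functor given by a functorial factorization in \M.

\begin{lemma}\label{lemma:G}
There is a small full subcategory \G of cofibrant objects of \M, containing $I$ and closed under $\ot$ and $R$, such that $\G\to\C$ is dense. If \C is integral, we may suppose that no object of \G becomes initial in \C.
\end{lemma}

\proof
Take $I$ and representatives for the objects of a small dense full subcategory of \C, and close under finite limits, finite colimits, tensor products, and the functorial factorizations. The result is a small model category in Quillen's original sense. The mapping spaces of its localization are computed by resolutions \cite{DK}, and these are also resolutions in \M. Its localization is therefore a full subcategory of \C, which contains a dense one and so is dense. Its cofibrant objects have the same localization, and form the required \G.

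If \C is integral, let $\G'$ consist of the objects of \G which do not become initial. It contains $I$ and is closed under $\ot$ and $R$. There are no morphisms from $\G'$ to the remaining objects, so $h:\G\to\C$ is the left Kan extension of its restriction $h'$ to $\G'$. Density of $h$ says that the identity is the left Kan extension of $h$ along itself. By transitivity of Kan extensions the same holds for $h'$, and we replace \G by $\G'$.
\endproof

Fix an infinite cardinal bounding the sizes of the sets $\M(I,G)$ for $G\in\G$. A {\em colour} $(G,P)$ consists of an object $G\in\G$, a set $P$ of at most this size, and a function $P\to\M(I,G)$. In Case~2 we admit only those colours for which $P\to\pt G$ is surjective. A {\em multimorphism} from a finite, possibly empty, family of colours $(G_i,P_i)$ to a colour $(G,P)$ consists of a morphism $\bigotimes G_i\to G$ and a function $\prod P_i\to P$, such that the two induced functions $\prod P_i\to\M(I,G)$ agree.

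Let \D be the category whose objects are the finite families of colours. A morphism $c'\to c$ is a function between the index sets together with, for each index $i$ of $c$, a multimorphism from the fibre over $i$ to $c_i$. This category is essentially small, and is symmetric monoidal under disjoint union, written $+$.

There is a symmetric monoidal functor $\D\to\G$ sending a family to $\bigotimes G_i$. In the other direction, send $G$ to the single colour $(RG,\M(I,RG))$. Both composites receive natural transformations from the identity which become invertible in \C. Hence the symmetric monoidal functor $\D\to\C$ is dense. It extends to a symmetric monoidal left adjoint
$$H:\PP(\D)\to\C,$$
for the convolution product \cite[Section~4.8.1]{HA}, whose right adjoint is fully faithful.

The convolution product is given by
\begin{equation}\label{eq:tensor}
(X\ot Y)(c)\simeq\sum_{s\subseteq c}X(c\sm s)\x Y(s),
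\end{equation}
where $s$ runs through the subfamilies of $c$. Indeed the canonical map from right to left is invertible for representables, and both sides preserve colimits in each variable. It follows that the ordinary presheaf category $\X=[\D\op,\Set]$ is closed in $\PP(\D)$ under $\ot$, and so that $H:\X\to\C$ is symmetric monoidal.

A morphism of \X is a {\em weak equivalence} if $H$ inverts it, and a monomorphism is {\em trivial} if it is a weak equivalence. The inclusion of \X in $\PP(\D)$ preserves coproducts, filtered colimits, and pushouts along monomorphisms. So trivial monomorphisms are closed under coproduct, pushout, and transfinite composition. By \eqref{eq:tensor}, the pushout-product of two monomorphisms is a monomorphism, and it is trivial if either of them is.

The unit $I$ of \X is represented by the empty family, and has just one element. A {\em point} of $X$ is a morphism $I\to X$; that is, an element of $X(\emptyset)$. The presheaf represented by the colour $(G,P)$ has $P$ as its set of points. Let $I'$ and $J$ be represented by the colours $(I,\{*\})$ and $(I,\{0,1\})$, with all elements lying over the identity of $I$. Then $I'$ is a monoid, and there are morphisms
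$$I+I\to J\to I'\leftarrow I,$$
of which the first is monic and the other two are weak equivalences. Thus $H$ identifies, up to homotopy, the two ends of any morphism $X\ot J\to Y$; we call such a morphism a {\em homotopy}.

The next proof adapts Cisinski's comparison between presheaves and simplicial presheaves \cite{Cisinski}.

\begin{proposition}\label{prop:loc}
\begin{enumerate}[$(i)$]
\item $H$ exhibits \C as the localization of \X at its weak equivalences.
\item If $u:X\to Y$ is a morphism of \X and $Hu$ has a retraction, there is a monomorphism $Y\to Z$ whose composite with $u$ is a weak equivalence.
\end{enumerate}
\end{proposition}

\proof
Let $\Delta'$ be the category of injections in $\Delta$. We construct $K:\Delta'\to\X/I'$ such that each latching map $\partial K^n\to K^n$ is monic and each $K^n\to I'$ is a weak equivalence. Put $K^0=I$. For $n>0$, form $K^n$ by gluing one end of $\partial K^n\ot J$ to $I'$, and let the other end be the latching map. The map $\partial K^n\ot J\to I'\ot I'\to I'$ induces a retraction $K^n\to I'$ of the trivial monomorphism $I'\to K^n$.

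For a simplicial presheaf $X$, put $|X|=\int^{n\in\Delta'}X_n\ot K^n$. Since the latching maps are monic, each $K(s):\Delta'\to\Set$ is a coproduct of representables. By \eqref{eq:tensor}, the functor $|-|$ therefore preserves monomorphisms, and the coend is also a coend in $\PP(\D)$. This gives natural equivalences
$$H|X|\simeq\colim_{n\in(\Delta')\op}H(X_n\ot I')\simeq HX.$$
For $X\in\X$, seen as a constant simplicial presheaf, the inclusion $X=X\ot K^0\to|X|$ is thus a trivial monomorphism. Now \C is presented by the left Bousfield localization of the injective model structure on simplicial presheaves whose weak equivalences are the maps inverted by $H$. We have just shown that $|-|$ induces an inverse to the functor from the localization of \X to \C, and this proves $(i)$.

For $(ii)$, take a fibrant replacement $X\to X'$ in this model category. The retraction is represented by a map $Y\to X'$, which we factorize as a monomorphism $Y\to Y'$ followed by a weak equivalence. The composite $Y\to|Y|\to|Y'|$ is as required.
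\endproof

\section{Injectivity with respect to positive maps}\label{sect:inj}

A monomorphism in \X is {\em positive} if it is bijective on points. By a {\em cofibration} in \X we mean a positive monomorphism in Case~1, and any monomorphism in Case~2. The pushout-product of a cofibration with a monomorphism is a cofibration. (We do not claim that \X is a model category.) Injectivity is here meant in the ordinary sense.

\begin{proposition}\label{prop:positive}
For any set of trivial cofibrations in \X there is a set \F of positive trivial monomorphisms with non-empty domains, containing $I\to I'$, such that every non-empty \F-injective object is injective with respect to the given set.
\end{proposition}

\proof
We first reduce to positive maps. This is needed only in Case~2. There the function $X(\emptyset)\to\pt HX$ is surjective for every $X\in\X$: for representables this follows from our choice of colours and the conditions on $I$ and $\ot$, and every $X$ is a colimit of representables in $\PP(\D)$.

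Let $A_0\subseteq B_0$ be a trivial monomorphism. We construct trivial monomorphisms $A_n\subseteq B_n$ inductively. For each point $b$ of $B_n$ outside $A_n$, choose a point $a$ of $A_n$ with the same class in $\pt HB_n$, and attach a copy of $J$ to $B_n$ along $(a,b)$. The inclusion of $B_n$ in the resulting presheaf acquires a retraction in \C. By Proposition~\ref{prop:loc}$(ii)$, this presheaf embeds in some $B_{n+1}$ with $B_n\subseteq B_{n+1}$ trivial. Let $A_{n+1}$ be the union of $A_n$ with the new copies of $J$. Then $A_n\subseteq A_{n+1}$ is a pushout of a coproduct of copies of an end $I\to J$, and so $A_{n+1}\subseteq B_{n+1}$ is trivial.

The inclusion $A_\omega\subseteq B_\omega$ of the unions is trivial and positive. An object injective with respect to $I\to I'$ is injective with respect to $I\to J$, and so to $A_0\subseteq A_\omega$. If it is also injective with respect to $A_\omega\subseteq B_\omega$, then it is injective with respect to $A_0\subseteq B_0$.

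Finally, in either case, replace each map $\emptyset\to B$ by the coproduct injections $Y\to Y+B$ with $Y$ representable. A non-empty object receives a map from some such $Y$, and so, if it is injective with respect to the new maps, one from $B$.
\endproof

\section{Commuting fillers}\label{sect:alg}

Let \F be any set of positive trivial monomorphisms with non-empty domains. Suppose that $Z\in\X$ is equipped, for each $A\to B$ in \F, with a section
$$\rho:[A,Z]\to[B,Z]$$
of the restriction map between the internal homs. Applying $[X,-]$ to these sections equips $[X,Z]$ with structure of the same kind. A {\em homomorphism} is a morphism commuting with the sections.

\begin{definition}
We call $Z$ an {\em algebra} if each $\rho$ is itself a homomorphism. We write \V for the category of algebras and homomorphisms, and $U:\V\to\X$ for the forgetful functor.
\end{definition}

Every algebra is \F-injective. Since the domains $A$ are non-empty, the empty presheaf is an algebra, and is the initial object of \V. The following result, on which everything else depends, is proved in Section~\ref{sect:free}.

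\begin{theorem}\label{thm:free}
The functor $U$ has a left adjoint $F$, and the unit $X\to UFX$ is a weak equivalence for every $X\in\X$.
\end{theorem}

\begin{proposition}\label{prop:monoidal}
The category \V is locally presentable and symmetric monoidal closed, and $F$ is symmetric monoidal.
\end{proposition}

\proof
The functor $U$ creates coequalizers of $U$-split pairs, as well as $\lambda$-filtered colimits for large $\lambda$. So \V is the category of algebras for the accessible monad $T=UF$, and is locally presentable. The algebras $[X,Z]$ are powers for an enrichment of \V over \X, and $U$ preserves them; thus $T$ is a strong monad.

For an algebra $Z$, we claim that the extension map $[X,Z]\to[TX,Z]$ is a homomorphism. Put $W=[A,[X,Z]]$. We have to compare two maps $W\to[B,[TX,Z]]$. Their transposes $TX\to[W,[B,Z]]$ agree on $X$. Both transposes are homomorphisms, since $\rho$ is one, and so they are equal.

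Given $X\ot Y\to Z$, the composite $TX\to[Y,Z]\to[TY,Z]$ therefore gives an extension to $TX\ot TY$ which is a homomorphism in each variable. Such an extension is unique, so it does not depend on the order in which the variables were extended. This says that $T$ is commutative. Now for a commutative monad on a complete and cocomplete symmetric monoidal closed category, the category of algebras is symmetric monoidal closed, and the free functor symmetric monoidal, provided that the algebras have coequalizers \cite{Kock,Keigher,Jacobs}.
\endproof

There are canonical maps $UY\ot UZ\to U(Y\ot Z)$. In particular, the non-initial algebras are closed under tensor products.

\section{The model structure}\label{sect:model}

Let \I be the set of cofibrations of \X whose codomain is a quotient of a representable. Adjoining one element at a time shows that every cofibration is a transfinite composite of pushouts of maps in \I.

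Since $H:\X\to\C$ preserves filtered colimits, the trivial cofibrations form an accessible and accessibly embedded full subcategory of $\X^\two$ \cite[Proposition~5.4.6.6]{HTT}. There is therefore a set \J of trivial cofibrations such that every square from a map in \I to a trivial cofibration factors through a map in \J. (This use of a solution set is due to Smith; see \cite{Beke}.) We apply Proposition~\ref{prop:positive} to the maps
\begin{equation}\label{eq:maps}
j,\qquad j\Box(I+I\to J),\qquad i\Box(0:I\to J)\qquad\qquad(j\in\J,\ i\in\I)
\end{equation}
and let \V be the category of algebras for the resulting \F. A homomorphism $f$ is a {\em weak equivalence} if $Uf$ is one. By Theorem~\ref{thm:free}, $F$ preserves weak equivalences.

In Case~1 let $Q\in\X$ be represented by the colour $(I,\emptyset)$, and in Case~2 let $Q=I$. In both cases there is a weak equivalence $k:Q\to I'$, and $\emptyset\to X\ot Q$ is a cofibration for every $X$. We shall use the fact that if $gf$ and $hg$ are weak equivalences, then so are $f$, $g$, and $h$.

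\begin{lemma}\label{lemma:tf}
Let $Z$ be an algebra, and let $p:Y\to Z$ be a morphism of \X with the right lifting property with respect to \I. Then $p$ is a weak equivalence.
\end{lemma}

\proof
The section $\rho$ for $I\to I'$ gives a retraction $e:Z\ot I'\to Z$. Since $Y\to Y\ot I'$ is a cofibration, there is a retraction $e':Y\ot I'\to Y$ with $pe'=e(p\ot I')$. Put $w=e(Z\ot k)$ and $w'=e'(Y\ot k)$; both are weak equivalences. Lift $w$ to $s:Z\ot Q\to Y$.

The maps $s(p\ot Q)$ and $w'$ have the same composite with $p$. This composite is homotopic to itself via $Y\ot Q\ot J\to Z\ot I'\to Z$, and lifting gives a homotopy between $s(p\ot Q)$ and $w'$. Thus $ps$ and $s(p\ot Q)$ are weak equivalences, and so is $p$.
\endproof

\begin{proposition}\label{prop:model}
There is a combinatorial model structure on \V with these weak equivalences, with generating cofibrations $F\I$, and with generating trivial cofibrations $F\J$. Every non-initial object is fibrant.
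\end{proposition}

\proof
Call $f$ a fibration if $Uf$ has the right lifting property with respect to \J, and a trivial fibration if it has it with respect to \I. Non-empty algebras are injective with respect to the maps \eqref{eq:maps}, and in particular are fibrant. Trivial fibrations are fibrations, and by Lemma~\ref{lemma:tf} are weak equivalences. By the recognition theorem \cite[Theorem~2.1.19]{Hovey}, two things remain to be checked.

{\em A fibration $f$ which is a weak equivalence is a trivial fibration.} Factorize $Uf$ in \X as a cofibration $u$ followed by a map $p$ with the right lifting property with respect to \I. By Lemma~\ref{lemma:tf}, $u$ is trivial. A square from $i\in\I$ to $Uf$ lifts through $p$ to a square from $i$ to $u$, and so factors through some $j\in\J$. The square from $j$ to $Uf$ has a filler, and this gives a filler for the original square.

{\em A relative $F\J$-cell complex $f:Y\to Z$ is a weak equivalence.} Suppose first that $Y$ is non-empty; here we use Quillen's path object argument. Since $Y$ is fibrant, $f$ has a retraction $r$. By \eqref{eq:maps}, the map $[J,Z]\to Z\x Z$ is a fibration whose first component is a trivial fibration. Its two components have the common section $Z\to[I',Z]\to[J,Z]$ in \V, so both are weak equivalences. Lifting $f$ against this fibration gives a map $Z\to[J,Z]$ with components $1$ and $fr$. Thus $fr$ and $rf$ are weak equivalences, and so is $f$.

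If $Y$ is empty, attach the cells one at a time. The first non-empty stage, if there is one, is $FB$ for some $\emptyset\to B$ in \J. The map $\emptyset\to FB$ is a weak equivalence, and the previous paragraph applies to $FB\to Z$.
\endproof

\begin{proposition}\label{prop:presents}
\V is a monoidal model category, and presents \C.
\end{proposition}

\proof
The functor $F$ preserves colimits, tensor products, cofibrations, and weak equivalences. So the pushout-product axiom holds for the generators, and hence in general. In the same way, $FX\ot-$ is left Quillen for every $X\in\X$.

Let $q:FQ\to FI$ be the composite of $Fk$ with a retraction of $FI\to FI'$. It is a cofibrant replacement of the unit. We prove the unit axiom in the strong form of \cite{Muro}: $q\ot Z$ is a weak equivalence for {\em every} $Z$. Let $w_Z:Q\ot UZ\to U(FQ\ot Z)$ be the canonical map. Then $U(q\ot Z)w_Z$ is the composite of $k\ot UZ$ with a retraction of $UZ\to I'\ot UZ$, and so is a weak equivalence.

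The maps $q\ot1$ and $1\ot q$ from $FQ\ot FQ$ to $FQ$ agree after composition with $q$. Their domain is cofibrant and their codomain fibrant, so they are homotopic via the cylinder $FJ\ot FQ\ot FQ$. Putting $Z'=FQ\ot Z$, we see that
$$w_Z\bigl(Q\ot U(q\ot Z)\bigr)=U(1\ot q\ot Z)\,w_{Z'}$$
is homotopic to the weak equivalence $U(q\ot Z')w_{Z'}$. It follows that $w_Z$ and $q\ot Z$ are weak equivalences.

Let $\V'$ be the full subcategory of those $Z$ for which $Z\ot-$ is left Quillen. It is closed under $\ot$, and contains the cofibrant objects and the free algebras. For $Z\in\V'$ the map $q\ot Z$ is a cofibrant replacement, so by Ken Brown's lemma the weak equivalences of $\V'$ are closed under $\ot$. Every full subcategory of \V containing the cofibrant objects has the same localization as \V. Thus \V presents the symmetric monoidal localization of $\V'$.

By Theorem~\ref{thm:free}, the unit and counit of $F\dashv U$ are weak equivalences. So the symmetric monoidal functor $F:\X\to\V'$ induces an equivalence of localizations. By Proposition~\ref{prop:loc}, the symmetric monoidal functor $H$ identifies the localization of \X with \C.
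\endproof

\noindent{\sc Proof of Theorem~\ref{thm:A}:}
Part $(i)$ has now been proved. If \C is integral, choose \G as in the second part of Lemma~\ref{lemma:G}. Then no representable becomes initial in \C, and hence no non-empty presheaf does. So a map in \J with empty domain has empty codomain, and the empty algebra is fibrant. This proves $(ii)$. In Case~2 the map $\emptyset\to I$ is a cofibration, and this proves $(iii)$.
\endproof

Arakawa \cite[Theorem~A]{Arakawa} has shown that two combinatorial monoidal model categories which satisfy the strong unit axiom and present the same \C are joined by a chain of symmetric monoidal Quillen equivalences. Every such model category is therefore joined by such a chain to one as in Theorem~\ref{thm:A}.

\section{An obstruction at the initial object}\label{sect:initial}

Let \A be a symmetric monoidal $\infty$-category with an initial object $0$ which is preserved by each $X\ot-$. For $Z\in\A$, write $\Lambda(Z)$ for the full subcategory of $Z/\A$ on the maps with initial codomain. This is an $\infty$-groupoid, equivalent to $\Map(Z,0)$. Given $f_1,f_2:X\to0$ and $g_1,g_2:Y\to0$, the eight morphisms
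$$f_i\ot Y\longrightarrow f_i\ot g_j\longleftarrow X\ot g_j\qquad\qquad(i,j=1,2)$$
form a loop in $\Lambda(X\ot Y)$.

\begin{proposition}\label{prop:loop}
If \A is presented by a monoidal model category with fibrant initial object, then this loop is null-homotopic.
\end{proposition}

\proof
Represent $X$ and $Y$ by cofibrant objects. Since the initial object is fibrant, the $f_i$ and $g_j$ are represented by morphisms into it. The category consisting of two parallel arrows is free on a graph, so this lifts the two diagrams up to equivalence. Our loop is then the image of the corresponding loop for the ordinary category of cofibrant objects. But in an ordinary category $\Lambda(Z)$ is equivalent to a set.
\endproof

\noindent{\sc Proof of Theorem~\ref{thm:B}:}
Compact polyhedra form a topologically enriched category, which is symmetric monoidal under the join, with the empty polyhedron as unit. Let \A be the symmetric monoidal $\infty$-category corresponding to its opposite. The initial objects of \A are the contractible polyhedra, and the join of such a polyhedron with any other is again contractible.

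Take $X=Y=S^0$, with the $f_i$ and $g_j$ given by their points. The join of $X$ and $Y$ is a circle made of four edges. The $f_i\ot g_j$ are the inclusions of these edges, and the remaining four vertices of the loop are the inclusions of the pairs of adjacent edges. To a map from a contractible polyhedron into the circle, assign its set of lifts to the universal cover. This defines a local system on $\Lambda(X\ot Y)$, whose monodromy around our loop is a generating deck transformation. So the loop is essential.

Let \C be the localization of $\PP(\A)$ at the map from the empty presheaf to $\A(-,0)$. Tensoring this map with a representable gives an equivalent map, so \C is presentably symmetric monoidal \cite[Proposition~2.2.1.9]{HA}. The representables are local, and so the Yoneda embedding gives a fully faithful symmetric monoidal functor $\A\to\C$ which preserves the initial object. The loop therefore remains essential in \C, and Proposition~\ref{prop:loop} applies.
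\endproof

\section{The case where \E is the weak equivalences}\label{sect:weak}

In this section \V is any combinatorial monoidal model category with cofibrant unit and all objects fibrant, such as those obtained above for the examples (a), (b), and (c), and \E is its class of weak equivalences. Case~(e) of \cite{LR} now falls within the framework of that paper, and we obtain a form of its Theorem-Schema~A.

We recall the terminology. An object $X$ of a \V-category \K is {\em \E-injective} with respect to $f$ if $\K(f,X)\in\E$. A full subcategory \A is {\em \E-weakly reflective} if each object of \K has a morphism into \A with respect to which all objects of \A are \E-injective. A weighted limit is {\em \E-stable} if \E is closed under it in $\V^\two$. We call $f$ an {\em equivalence} if it becomes invertible on changing base to $\Ho\V$. By the Yoneda lemma, this says that all the $\K(f,X)$, or equally all the $\K(X,f)$, lie in \E. Accessibility of a subcategory refers here to its underlying ordinary category.

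\begin{theorem}
Let \K be a locally presentable \V-category, and \A a full subcategory containing every object equivalent to one of its objects. The following are equivalent:
\begin{enumerate}[$(i)$]
\item \A consists of the objects \E-injective with respect to some set of morphisms;
\item \A is accessible, accessibly embedded, and closed under \E-stable limits;
\item \A is accessible, accessibly embedded, and \E-weakly reflective.
\end{enumerate}
\end{theorem}

\proof
$(i)\Rightarrow(ii)$. The class \E is accessible and accessibly embedded in $\V^\two$ \cite[Section~A.2.6]{HTT}, and \A is the intersection of its inverse images under a set of accessible functors $\K(f,-)$. These functors preserve weighted limits.

For the other two implications we choose a large regular cardinal $\lambda$, such that \A and the trivial fibrations are closed under $\lambda$-filtered colimits, and each object of \A is a $\lambda$-filtered colimit of objects of $\A_\lambda$. Here $\A_\lambda$ consists of the objects of \A which are $\lambda$-presentable in \K.

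$(ii)\Rightarrow(iii)$. This is a version of the adjoint functor theorem of \cite{BLV}. By the path object argument, $[\A_\lambda,\V]$ is a model \V-category under the projective structure, with all objects fibrant. By Ken Brown's lemma, limits with cofibrant weight are therefore \E-stable.

Let $K\in\K$, and take $\lambda$ so large that $K$ is $\lambda$-presentable. Choose a trivial fibration $p:P\to\K(K,-)$ in $[\A_\lambda,\V]$ with $P$ cofibrant. The $P$-weighted limit $L$ of the inclusion of $\A_\lambda$ lies in \A, and $p$ induces $\eta:K\to L$. Extend $P$ to \A by left Kan extension. Then $p$ remains a pointwise trivial fibration, and is the composite of the limit cone $\pi:P\to\A(L,-)$ with $\eta^*:\A(L,-)\to\K(K,-)$.

Lift $\eta$ to a point of $PL$. This gives $s:\A(L,-)\to P$ with $ps=\eta^*$. Since $ps\pi=p$, the points $s\pi$ and $1$ of $[\A_\lambda,\V](P,P)$ are homotopic. Hence so are the points $\pi s\pi$ and $\pi$ of $[\A_\lambda,\V](P,\A(L,-))\cong\A(L,L)$. In other words, $\pi s$ is induced by an endomorphism of $L$ homotopic to the identity. Thus $\pi s$ and $\eta^*\pi$ are pointwise weak equivalences, and so is $\eta^*$.

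$(iii)\Rightarrow(i)$. Choose a weak reflection $r:K\to K^*$ for each $\lambda$-presentable $K$. Replacing $K^*$ by the mapping cylinder of $r$, which is equivalent to it, we may suppose that each $\K(r,X)$ is a fibration. If $X$ is \E-injective with respect to all these $r$, then the $\K(r,X)$ are trivial fibrations, and so are surjective on points. Every morphism into $X$ from a $\lambda$-presentable object then factors through \A, and so through $\A_\lambda$. As in \cite{LR}, it follows that $X$ is a $\lambda$-filtered colimit of objects of $\A_\lambda$, and so lies in \A.
\endproof

\section{Free algebras}\label{sect:free}

It remains to prove Theorem~\ref{thm:free}. We return to the setting of Section~\ref{sect:alg}, and regard the maps in \F as inclusions.

\subsection{Unique readability}

An element $f\in[X,Y](c)$ is a family of {\em values} $f(x)\in Y(c+e)$, for $x\in X(e)$, natural in $e$. We suppress the isomorphisms $[A,[X,Y]]\cong[A\ot X,Y]\cong[X,[A,Y]]$.

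A {\em query} on $c\in\D$ consists of a member $A\subseteq B$ of \F, a subfamily $s\subseteq c$, and an element $b\in B(s)$. We denote it simply by $b$, and write $A_b$ for $A$ and $c\sm b$ for $c\sm s$. It may also be seen as a query on $c+e$. It is {\em proper} if $b\notin A(s)$, and two queries are {\em disjoint} if their subfamilies are. Positivity says that a proper query has $s$ non-empty, so that {\em no proper query is disjoint from itself}. Queries can be restricted along morphisms $c'\to c$. This preserves disjointness, but may make a proper query improper. For a finite family $\Sigma$ of pairwise disjoint queries, put $A_\Sigma=\bigotimes_{b\in\Sigma}A_b$; this presheaf is non-empty.

A {\em partial algebra} is a presheaf $Y$ equipped, for each $A\subseteq B$ in \F, with a subpresheaf $\Dom\subseteq[A,Y]$ and a map $\rho:\Dom\to[B,Y]$ which is a partial section of the restriction map. For a query $b$ on $c$ and $g\in\Dom(c\sm b)$, we write $\rho_bg$ for $\rho(g)(b)\in Y(c)$. If $b$ is improper this is $g(b)$. Each $[X,Y]$ is again a partial algebra, with domain $[X,\Dom]$ and $(\rho_bg)(x)=\rho_b(g(x))$. An algebra is a partial algebra in which the operations are everywhere defined and satisfy
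$$\rho_b\rho_{b'}h=\rho_{b'}\rho_bh$$
for all disjoint queries $b,b'$ and all $h\in[A_b\ot A_{b'},Y](c\sm b\sm b')$. For everywhere defined operations this equation is automatic if $b$ or $b'$ is improper.

For $y\in Y(c)$, let $L(y)$ be the set of proper queries $b$ such that $y=\rho_bg$ for some $g$.

\begin{definition}
A partial algebra is {\em readable} if, whenever $y=\rho_bg$ with $b$ proper:
\begin{enumerate}[{\rm (R1)}]
\item $g$ is determined by $y$ and $b$;
\item each $b'\in L(y)$ other than $b$ is disjoint from $b$ and lies in $L(g)$;
\item if $g=\rho_{b'}h$ with $b'$ proper, then $\rho_{b'}\rho_bh$ is defined and equal to $y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:powers}
Let $Y$ be a partial algebra satisfying {\rm (R1)}, and $X$ a non-empty presheaf. For $f\in[X,Y](c)$, the set $L(f)$ consists of the queries on $c$ which lie in $L(f(x))$ for all $x$. If $Y$ is readable, then so is $[X,Y]$.
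\end{lemma}

\proof
Suppose that $b$ is a proper query on $c$, and that $f(x)=\rho_bg_x$ for each $x\in X(e)$. Restriction along a morphism $c+e'\to c+e$ which is the identity on $c$ leaves $b$ unchanged. By (R1), the $g_x$ are therefore natural in $e$, and so define an element $g$ with $f=\rho_bg$. The converse is clear.

Conditions (R1) and (R3) pass from $Y$ to $[X,Y]$ one value at a time. For (R2), let $f=\rho_bg$, and let $b'\in L(f)$ be different from $b$. Applying (R2) to the values of $f$, of which there is at least one, shows that $b'$ is disjoint from $b$ and lies in each $L(g(x))$. The first part, applied to $[A_b,Y]$, now gives $b'\in L(g)$.
\endproof

In a readable partial algebra we thus have
\begin{equation}\label{eq:L}
L(\rho_bg)=\{b\}\sqcup L(g)\qquad\text{for $b$ proper},
\end{equation}
and $L(y)$ is a finite set of pairwise disjoint queries. By induction, for each $\Sigma\subseteq L(y)$ there is a unique $y/\Sigma\in[A_\Sigma,Y](c\sm\Sigma)$ from which $y$ is obtained by applying the $\rho_b$ with $b\in\Sigma$. By (R3) they may be applied in any order, and $L(y/\Sigma)=L(y)\sm\Sigma$.

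\subsection{Adjoining fillers}

Let $Y$ be readable. An {\em expression} $\ex{f;\Sigma}$ over $c$ consists of an unordered finite family $\Sigma$ of pairwise disjoint queries on $c$, and an element $f\in[A_\Sigma,Y](c\sm\Sigma)$. Let $Y^+(c)$ be the set of expressions modulo the relations
\begin{align*}
\ex{f;\Sigma,b}&=\ex{f(b);\Sigma}&&\text{if $b$ is improper,}\\
\ex{f;\Sigma,b}&=\ex{\rho_bf;\Sigma}&&\text{if $\rho_bf$ is defined.}
\end{align*}
These relations are stable under restriction, so $Y^+$ is a presheaf. An expression is {\em normal} if its queries are proper and $L(f)$ is empty. For non-empty $X$ there is a map
$$\kappa:[X,Y]^+\to[X,Y^+],\qquad\kappa\ex{g;\Sigma}(x)=\ex{g(x);\Sigma}.$$

\begin{lemma}\label{lemma:normal}
\begin{enumerate}[$(i)$]
\item Each element of $Y^+$ has a unique normal expression. If $\Sigma$ consists of proper queries, the normal form of $\ex{f;\Sigma}$ is $\ex{f/L(f);\Sigma\cup L(f)}$, and this together with $\Sigma$ determines $f$.
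\item If $\ex{g;\Sigma}\in[X,Y]^+(c)$ is normal, then $\Sigma$ is the set of queries on $c$ which occur in the normal form of every value of $\kappa\ex{g;\Sigma}$. The map $\kappa$ is monic.
\end{enumerate}
\end{lemma}

\proof
$(i)$ Given an expression, first evaluate at all its improper queries, and then apply the stated formula. The result is a normal expression for the same element, and a normal expression is left unchanged. We check that the two sides of each relation give the same result. This is clear for the first relation, which includes the second when $b$ is improper. If $b$ is proper, evaluation at the improper queries of $\Sigma$ turns $f$ and $\rho_bf$ into elements $f'$ and $\rho_bf'$, and we use \eqref{eq:L}. Finally, $\Sigma$ and the normal form determine $L(f)$ and $f/L(f)$, and these determine $f$.

$(ii)$ The queries in the normal form of the value at $x$ are those in $\Sigma\cup L(g(x))$. Since $L(g)$ is empty, Lemma~\ref{lemma:powers} shows that no query on $c$ lies in all the $L(g(x))$. Thus $\kappa\ex{g;\Sigma}$ determines $\Sigma$, and then by $(i)$ it determines each $g(x)$.
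\endproof

In particular $y\mapsto\ex{y;\emptyset}$ embeds $Y$ in $Y^+$. We make $Y^+$ into a partial algebra, taking as domain in $[A,Y^+]$ the image of $\kappa$, and putting
$$\rho_b\,\kappa\ex{g;\Sigma}=\ex{g;\Sigma,b}.$$
This is well defined, since $\kappa$ is monic and adjoining $b$ respects the relations. The domain contains $[A,Y]$, and the inclusion of $Y$ is a homomorphism.

\begin{lemma}\label{lemma:plus}
The partial algebra $Y^+$ is readable. If $y\in Y^+$ has normal form $\ex{f;\Sigma}$, then $L(y)=\Sigma$ and $y/\Sigma=f$; in particular, for $y\in Y$ the set $L(y)$ is the same in $Y$ as in $Y^+$. Every homomorphism from $Y$ to an algebra extends uniquely to $Y^+$.
\end{lemma}

\proof
If $y=\rho_b\,\kappa\ex{f';\Sigma'}$, with $b$ proper and $\ex{f';\Sigma'}$ normal, then $\ex{f';\Sigma',b}$ is the normal form of $y$. Hence $L(y)=\Sigma$, and for $b\in\Sigma$ the only solution of $y=\rho_bg$ is $g=\kappa\ex{f;\Sigma\sm\{b\}}$. This proves (R1). By Lemmas~\ref{lemma:powers} and~\ref{lemma:normal}$(ii)$ we have $L(g)=\Sigma\sm\{b\}$, which proves (R2). If $g=\rho_{b'}h$ with $b'$ proper, then $b'\in\Sigma\sm\{b\}$ and $h=\kappa\ex{f;\Sigma\sm\{b,b'\}}$. This is symmetric in $b$ and $b'$, which proves (R3). Continuing in this way gives $y/\Sigma=f$.

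An extension of a homomorphism $\varphi:Y\to Z$ must send $\ex{f;b_1,\ldots,b_n}$ to $\rho_{b_1}\cdots\rho_{b_n}(\varphi f)$. If $Z$ is an algebra, this is independent of the order of the $b_i$, respects the relations, and defines a homomorphism.
\endproof

Given $X\in\X$, let $Y_0$ be $X$ with empty domains. Put $Y_{\alpha+1}=Y_\alpha^+$, and at limit ordinals take the unions of the presheaves and of the domains. By induction each $Y_\alpha$ is readable, and the sets $L(y)$ do not change along the chain. At a limit ordinal only (R3) needs comment. Suppose that $y=\rho_bg$ holds in an earlier $Y_\beta$, and that $g=\rho_{b'}h$ holds in the union. Then $b'$ lies in $L(g(a))$ for all $a$, and these sets may be computed in $Y_\beta$. By Lemma~\ref{lemma:powers} and (R1), the equation $g=\rho_{b'}h$ already holds over $Y_\beta$, where (R3) applies.

Let $\lambda$ be an infinite regular cardinal exceeding the number of elements of each domain $A$, over a skeleton of \D. Each element of $[A,Y_\lambda]$ takes its values in some earlier $Y_\alpha$, and so lies in the domain at stage $\alpha+1$. Thus $Y_\lambda$ is an algebra, by (R3), and by Lemma~\ref{lemma:plus} it is the free algebra on $X$.

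\subsection{The homotopy type}

Since trivial monomorphisms are closed under transfinite composition, the following completes the proof of Theorem~\ref{thm:free}.

\begin{proposition}
Each inclusion $Y_\alpha\subseteq Y_{\alpha+1}$ is a weak equivalence.
\end{proposition}

\proof
Put $Y=Y_\alpha$, and compute all operations in $Y_\lambda$. For $t\in Y^+(c)$, let $P(t)$ be the poset of those $\Sigma\subseteq L(t)$ for which $t/\Sigma$ takes its values in $Y$. By Lemma~\ref{lemma:plus} it has greatest element $L(t)$. It is also closed upwards: for $f\in[A_\Sigma,Y]$ the set $L(f)$ may be computed over $Y$, by Lemma~\ref{lemma:powers}, and so each $f/\Sigma'$ again takes its values in $Y$.

Let $N_p(c)$ be the set of tuples $(t;\Sigma_0\subseteq\cdots\subseteq\Sigma_p)$, with $t\in Y^+(c)$ and each $\Sigma_i\in P(t)$. This is a presheaf: we restrict $t$ and the queries, and discard those queries which become improper. Let $N'_p$ be the subpresheaf on which $t\in Y$. As $p$ varies, the fibre over $t$ is the nerve of $P(t)$, which is contractible. So $Y^+$ and $Y$ are the colimits in $\PP(\D)$ of the simplicial objects $N$ and $N'$, and it suffices to prove that each $N'_p\subseteq N_p$ is a weak equivalence.

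Fix $p$, and let $M_n\subseteq N_p$ be the union of $N'_p$ with the subpresheaf on which $\Sigma_0$ has at most $n$ elements. Then $M_0=N'_p$, and $N_p$ is the union of the $M_n$. We show that $M_{n-1}\subseteq M_n$ is a weak equivalence for $n\ge1$.

Let $\mathbf{j}=(A_i\subseteq B_i)_{i=1}^n$ be a sequence in \F. Write $A_{\mathbf j}$ and $B_{\mathbf j}$ for the tensor products, and $\partial B_{\mathbf j}\subseteq B_{\mathbf j}$ for the iterated pushout-product, which is a trivial monomorphism. Let $G_{\mathbf j}$ be the presheaf of tuples $(f;\Sigma'_1\subseteq\cdots\subseteq\Sigma'_p)$, with $f\in[A_{\mathbf j},Y]$ and each $\Sigma'_i\subseteq L(f)$. Let $G'_{\mathbf j}$ be the subpresheaf on which $f$ lies in the image of $\kappa:[A_{\mathbf j},Y_\beta]^+\to[A_{\mathbf j},Y]$ for some $\beta<\alpha$. The inclusion
$$W'=\sum_{\mathbf j}\bigl(G'_{\mathbf j}\ot B_{\mathbf j}\ \cup\ G_{\mathbf j}\ot\partial B_{\mathbf j}\bigr)\ \subseteq\ \sum_{\mathbf j}G_{\mathbf j}\ot B_{\mathbf j}=W$$
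is a trivial monomorphism, and is equivariant for the symmetric group $S_n$.

By \eqref{eq:tensor}, an element of $W$ is a tuple $(f;\Sigma'_1\subseteq\cdots\subseteq\Sigma'_p)$ together with disjoint queries $b_1,\ldots,b_n$. Put $t=\rho_{b_1}\cdots\rho_{b_n}f$, let $\Sigma_0$ be the set of those $b_i$ which are proper, and put $\Sigma_i=\Sigma_0\cup\Sigma'_i$. This defines an $S_n$-invariant map $W\to M_n$. It sends $W'$ into $M_{n-1}$: on $W'$ either some $b_i$ is improper, or $t\in Y_{\beta+1}$ for some $\beta<\alpha$.

Conversely, suppose that all the $b_i$ are proper and that $t\in Y$. Since $L(t)$ is non-empty, $t$ is not in $Y_0$, and so lies in $Y_{\beta+1}$ for some $\beta<\alpha$. If $\ex{g;L(t)}$ is its normal form there, then $f=t/\Sigma_0=\kappa\ex{g;L(t)\sm\Sigma_0}$, and our element lies in $W'$.

Thus $W(c)\sm W'(c)$ is sent into $M_n(c)\sm M_{n-1}(c)$. The fibre over $(t;\Sigma_0\subseteq\cdots\subseteq\Sigma_p)$ is the set of orderings of $\Sigma_0$, since we must take $f=t/\Sigma_0$ and $\Sigma'_i=\Sigma_i\sm\Sigma_0$. It is therefore a single free $S_n$-orbit. Evaluating at each $c$, we conclude that $M_{n-1}\to M_n$ is a pushout in $\PP(\D)$ of the map $W'_{hS_n}\to W_{hS_n}$ of homotopy orbits. As $H$ preserves colimits and inverts $W'\to W$, it inverts $M_{n-1}\to M_n$.
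\endproof

\begin{thebibliography}{99}

\bibitem{Arakawa} K. Arakawa. On the equivalence of two approaches to multiplicative homotopy theories. arXiv:2603.23018, 2026.

\bibitem{BS} S. Barkan and J. Steinebrunner. Segalification and the Boardman--Vogt tensor product. arXiv:2301.08650, 2023.

\bibitem{Beke} T. Beke. Sheafifiable homotopy model categories. {\em Math. Proc. Cambridge Philos. Soc.} 129, 2000.

\bibitem{BG} J. Bourke and N. Gurski. A cocategorical obstruction to tensor products of Gray-categories. {\em Theory Appl. Categ.} 30, 2015.

\bibitem{BH} J. Bourke and S. Henry. Algebraically cofibrant and fibrant objects revisited. {\em Homology Homotopy Appl.} 24, 2022.

\bibitem{BLV} J. Bourke, S. Lack, and L. Vok\v r\'inek. Adjoint functor theorems for homotopically enriched categories. {\em Adv. Math.} 412, 2023.

\bibitem{CF} P. Cartier and D. Foata. {\em Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

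\bibitem{Cisinski} D.-C. Cisinski. Les pr\'efaisceaux comme mod\`eles des types d'homotopie. {\em Ast\'erisque} 308, 2006.

\bibitem{DK} W. G. Dwyer and D. M. Kan. Function complexes in homotopical algebra. {\em Topology} 19, 1980.

\bibitem{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell, and J. P. May. {\em Rings, modules, and algebras in stable homotopy theory}. Amer. Math. Soc., 1997.

\bibitem{GH} D. Gepner and R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. {\em Adv. Math.} 279, 2015.

\bibitem{Hovey} M. Hovey. {\em Model categories}. Amer. Math. Soc., 1999.

\bibitem{Jacobs} B. Jacobs. Semantics of weakening and contraction. {\em Ann. Pure Appl. Logic} 69, 1994.

\bibitem{Joyal} A. Joyal. Une th\'eorie combinatoire des s\'eries formelles. {\em Adv. Math.} 42, 1981.

\bibitem{Keigher} W. F. Keigher. Symmetric monoidal closed categories generated by commutative adjoint monads. {\em Cahiers Topologie G\'eom. Diff\'erentielle} 19, 1978.

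\bibitem{Kock} A. Kock. Closed categories generated by commutative monads. {\em J. Austral. Math. Soc.} 12, 1971.

\bibitem{LR} S. Lack and J. Rosick\'y. Enriched weakness. {\em J. Pure Appl. Algebra} 216, 2012.

\bibitem{LR2} S. Lack and J. Rosick\'y. Homotopy locally presentable enriched categories. {\em Theory Appl. Categ.} 31, 2016.

\bibitem{Lewis} L. G. Lewis. Is there a convenient category of spectra? {\em J. Pure Appl. Algebra} 73, 1991.

\bibitem{HTT} J. Lurie. {\em Higher topos theory}. Princeton University Press, 2009.

\bibitem{HA} J. Lurie. {\em Higher algebra}. 2017.

\bibitem{MMSS} M. A. Mandell, J. P. May, S. Schwede, and B. Shipley. Model categories of diagram spectra. {\em Proc. London Math. Soc.} 82, 2001.

\bibitem{Muro} F. Muro. On the unit of a monoidal model category. {\em Topology Appl.} 191, 2015.

\bibitem{Nikolaus} T. Nikolaus. Algebraic models for higher categories. {\em Indag. Math.} 21, 2011.

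\bibitem{NS} T. Nikolaus and S. Sagave. Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories. {\em Algebr. Geom. Topol.} 17, 2017.

\bibitem{Toen} B. To\"en. The homotopy theory of dg-categories and derived Morita theory. {\em Invent. Math.} 167, 2007.

\end{thebibliography}

\end{document}
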